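\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dG}{\mathbb G}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gX}{\mathfrak X}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\bY}{\mathbf Y}
\newcommand{\tY}{\widetilde{\mathbf Y}}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Flux}{\mathrm{Flux}}

\title{Surjective cellular automata and the persistence\\ of crystallographic defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

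\begin{document}
\maketitle

\begin{abstract}
Pivato proved that the poles of a $\Z^D$-subshift of finite type $\gA$ persist under a cellular automaton $\Phi$ if $\Phi$ is surjective on cohomology and a certain Ext group vanishes. We remove the Ext and finite type conditions. We then replace the cohomological hypothesis by the plain assumption $\Phi(\gA)=\gA$ for two families. For dimers and ice in any dimension, every pole persists, with its charge preserved up to sign. For homshifts, poles with torsion-free coefficients persist if they have codimension two, if the defect is finite, or if the even square group is finite. The proofs compute the cohomology of these subshifts in all degrees below $D$, and for homshifts also the projective homotopy groups. Counterexamples show that surjectivity does not suffice for all mixing subshifts of finite type.

\medskip\noindent{\footnotesize{\bf MSC:} 37B51 (primary), 37B15, 37A20, 55P62 (secondary).\\
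{\bf Keywords:} Cellular automata, defect, cocycle, homshift, dimers, ice.}
\end{abstract}

A cellular automaton $\Phi$ which preserves a crystalline background $\gA$ is often unable to repair the flaws in it. Pivato \cite{Piv} explained this by summing a cocycle of $\gA$ over a cycle which surrounds the flaw. If the sum is nonzero, the flaw is a \emph{pole}. His persistence theorem \cite[Thm.~4.10]{Piv} says that $\Phi$ sends poles of degree $d$ to poles, provided that $\gA$ has finite type, that $\Phi$ induces an epimorphism of $\sH^d(\gA,\sG)$, and that an Ext group attached to the image configuration vanishes. This raises three questions. The last two come from the conclusion of \cite{Piv}.
\begin{enumerate}
\item Are the finite type and Ext conditions needed?
\item When is the induced map an epimorphism? Is it enough, for persistence, that $\Phi(\gA)=\gA$?
\item Can the homotopy and cohomology groups of $\gA$ be computed?
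\end{enumerate}
The answer to \#1 is no, for a simple reason (Theorem \ref{general}). Most of this paper concerns \#2 and \#3. For dimers and ice in any dimension we answer both in all the degrees in which poles can occur. The flux is the only charge, every cellular automaton multiplies it by $-1$, $0$ or $1$, and surjectivity excludes $0$ (Theorem \ref{flows}). This covers the domino, square ice and ice cube shifts of \cite{Piv}. For every homshift, the groups of degree less than $D$ are computed by one explicit complex (Theorem \ref{model}). We deduce that surjective cellular automata preserve all poles with torsion-free coefficients in codimension two, all such poles at finite defects, and all such poles whatsoever when the even square group is finite (Theorem \ref{persist}). For mixing subshifts of finite type in general, surjectivity is not enough (Theorem \ref{counter}).

The earlier computations that we know of for these subshifts are in degree one. Geller and Propp \cite{GP} introduced the projective fundamental group. Schmidt \cite{Sch} and Einsiedler \cite{Ein} found the fundamental cocycles of many planar tilings, so Theorem \ref{flows}(a) is essentially known for dominoes and square ice. Chandgotia, Gangloff, Hellouin de Menibus and Oprocha \cite{CGHO} showed that a mixing homshift has only trivial $1$-cocycles exactly when its even square group is trivial; see \cite{CT} for related cocycles. They noted a resemblance to the projective fundamental group, which Paviet Salomon \cite{PS} had determined for non-bipartite graphs without $4$-cycles. Theorem \ref{model}(c) identifies the two groups for every graph.

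Several tools are borrowed. Our complexes are of Anderson--Putnam type \cite{AP}. The contractions of graphs in \S\ref{S:hom} are a loopless form of discrete homotopy \cite{BKLW}. Acyclic carriers are classical, and Wang \cite{Wang} recently used carriers to construct continuous graph homomorphisms. The averaging in \S\ref{S:persist} is a form of the Ruelle--Sullivan map \cite{KP}.

We treat arbitrary subshifts in \S\ref{S:general}, dimers and ice in \S\ref{S:flows}, homshifts in \S\ref{S:hom}--\ref{S:persist}, and counterexamples in \S\ref{S:counter}. Sections \ref{S:flows}, \ref{S:hom} and \ref{S:counter} are independent of one another.

\paragraph{Preliminaries \& Notation:}
Throughout, $D\ge2$, and $\gA$ is a nonempty $\Z^D$-subshift over a finite alphabet, with shifts $\sigma^v$. We abbreviate `subshift of finite type' to SFT and `cellular automaton' to CA. A CA is defined on the whole full shift. A pattern is \emph{admissible} if it occurs in $\gA$. We regard $\Z^D$ as the grid graph, and call a site even or odd according to the sum of its coordinates. A \emph{box} is a product of finite integer intervals.

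Give $\R^D$ its unit cubical cell structure. For $r\ge 0$ and $t\in\R^D$, let
\[
U_r(t):=\{z\in\Z^D\,;\ |z-t|_\infty<r+1\}.
\]
This box is the same for all $t$ in an open cell $\kappa$, and we also call it $U_r(\kappa)$. The \emph{tile complex} $\bY_r$ consists of the pairs $(t,p)$, where $p$ is an admissible pattern on $U_r(t)$. Its cells are the pairs $(\kappa,p)$, with faces given by restriction. The quotient $\Gamma_r:=\bY_r/\Z^D$ is a finite complex. Restriction of patterns gives maps $\rho:\bY_{r'}\to\bY_r$ for $r'\ge r$. For an abelian group $\sG$, put
\[
\sH^d(\gA,\sG):=\varinjlim_r\ \sH^d(\Gamma_r,\sG).
\]
A \emph{cocycle} of $\gA$ is a cellular cocycle on some $\Gamma_r$, that is, a locally determined equivariant cocycle in the sense of \cite[\S4.1]{Piv}. For an SFT, $\sH^d(\gA,\sG)$ is the invariant cohomology of \cite[Thm.~4.11]{Piv}. The complexes $\mathbf X_r$ of \cite[\S3.5]{Piv} fit into restriction maps $\bY_{r+1}\to\mathbf X_r\to\bY_{r-1}$, so the projective homotopy and (co)homology groups defined there are the limits of those of $\bY_r$.

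\section{Poles in Arbitrary Subshifts}\label{S:general}

Let $\ba$ be any configuration. Its \emph{unflawed region} $\dG_r(\ba)\subseteq\R^D$ is the subcomplex of cells $\kappa$ such that $\ba$ is admissible on $U_r(\kappa)$. Up to a change of $r$ by one, this is the region used in \cite{Piv}. There is a section $s_\ba:\dG_r(\ba)\to\bY_r$, given by $t\mapsto(t,\ba|_{U_r(t)})$. If $C$ is a $d$-cocycle on $\Gamma_r$ and $\zeta$ is an integral $d$-cycle in $\dG_r(\ba)$, the \emph{residue} is
\[
\Res_\ba(C,\zeta):=C(s_\ba\zeta).
\]
Let $1\le d<D$. We say that $\ba$ has a (projective) \emph{$(\sG,d)$-pole} if there is a $\sG$-valued $d$-cocycle $C$ such that, for every large $r$, some cycle in $\dG_r(\ba)$ has nonzero $C$-residue. Such a defect cannot be removed by changing $\ba$ near it \cite[Prop.~4.9]{Piv}. We say that the pole \emph{persists} under $\Phi$ if $\Phi^n(\ba)$ has a $(\sG,d)$-pole for all $n$. This implies $\Phi$-persistence in the sense of \cite{Piv}.

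A CA of radius $q$ with $\Phi(\gA)\subseteq\gA$ induces equivariant cellular maps $\Phi:\bY_{r+q}\to\bY_r$, and hence an endomorphism $\Phi^*$ of $\sH^d(\gA,\sG)$.

\begin{thm}\label{general}
Let $\gA$ be any subshift, let $\sG$ be any abelian group, and let $\Phi$ be a CA of radius $q$ with $\Phi(\gA)\subseteq\gA$.

{\bf(a)} If $C$ is a cocycle on $\Gamma_r$ and $\zeta$ is a cycle in $\dG_{r+q}(\ba)$, then $\zeta$ lies in $\dG_r(\Phi(\ba))$, and $\Res_{\Phi(\ba)}(C,\zeta)=\Res_\ba(\Phi^*C,\zeta)$.

{\bf(b)} If $\Phi^*$ is surjective on $\sH^d(\gA,\sG)$, then every $(\sG,d)$-pole persists.
\end{thm}

\begin{proof}
{\bf(a)} On $\dG_{r+q}(\ba)$ we have $\Phi\circ s_\ba=s_{\Phi(\ba)}$.

{\bf(b)} Let $C$ detect the pole, and choose $C'$ with $\Phi^*C'$ cohomologous to $C$. For large $r$ these two cocycles differ by a coboundary on $\Gamma_r$, so they have the same residues in $\dG_r(\ba)$. By (a), $C'$ detects a pole of $\Phi(\ba)$. Now iterate.
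\end{proof}

The following observation will be used twice.

\begin{lemma}\label{finite}
Let $S_1,\dots,S_m\subset\Z^D$ be finite sets, $m\geq1$. Suppose that $\ba$ is inadmissible on a box exactly when that box contains some $S_i$. Then for large $r$, the region $\dG_r(\ba)$ is homotopy equivalent to the boundary of a large cube about $0$.
\end{lemma}

\begin{proof}
The set $\{t\,;\ S_i\subseteq U_r(t)\}$ is a bounded open rectangle, which contains $0$ if $r$ is large. So the complement of $\dG_r(\ba)$ is bounded and star-shaped about $0$. Push outwards radially.
\end{proof}

\section{Dimers and Ice}\label{S:flows}

The main result of this section is Theorem \ref{flows}.

Fix $1\le b\le 2D-1$. Let $\gF_b$ be the subshift of all sets of edges of $\Z^D$ which meet each site exactly $b$ times. We write $x_i(z)=1$ if $\bx$ contains the edge $\{z,z+e_i\}$, and $x_i(z)=0$ otherwise. Thus $\gF_1$ is the dimer (domino) shift. Let $\Lambda:=(2\Z)^D$. Orient the edges in $\bx$ from their even ends and all other edges from their odd ends. This identifies $\gF_D$, as a $\Lambda$-system, with the \emph{ice shift}, in which every site has $D$ incoming and $D$ outgoing arrows.

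In this section, cochains need only be $\Lambda$-invariant. A cochain is \emph{constant} if it does not depend on the configuration. Constant cocycles have no residues, because every cycle of positive degree bounds in $\R^D$.

The edges of $\Z^D$ split into $2D$ perfect matchings which are $\Lambda$-periodic. Let $\bx^0\in\gF_b$ be the union of $b$ of them. To the face between the cubes $z+[0,1]^D$ and $z+e_i+[0,1]^D$, cooriented by $e_i$, assign the integer
\[
(-1)^{z_1+\dots+z_D}\bigl(x_i(z)-x_i^0(z)\bigr).
\]
The total outflow from each cube is $\pm(b-b)=0$. So this defines a $(D-1)$-cocycle, called $\Flux$.

\begin{thm}\label{flows}
Let $\gA$ be a subshift whose $\Lambda$-action is conjugate to that on $\gF_b$, and let $\sG$ be any abelian group.

{\bf(a)} If $d<D-1$, every $\sG$-valued $d$-cocycle is cohomologous to a constant one. Every $(D-1)$-cocycle is cohomologous to a constant cocycle plus $\gamma\cdot\Flux$, for a unique $\gamma\in\sG$.

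{\bf(b)} Every CA with $\Phi(\gA)\subseteq\gA$ has a degree $\lambda\in\{-1,0,1\}$ with the following property. For each cocycle $C$ of degree $1\le d<D$, each large $r$, and each $d$-cycle $\zeta$ in $\dG_r(\ba)$,
\[
\Res_{\Phi(\ba)}(C,\zeta)=\lambda\,\Res_\ba(C,\zeta).
\]

{\bf(c)} If $\Phi(\gA)=\gA$, then $\lambda=\pm1$. Hence every pole persists.
\end{thm}

To prove this we need some notation. Let $\sM$ be the group of locally constant functions $\gF_b\to\sG$, which contains the constants $\sG$. Define
\[
T_if:=f\circ\sigma^{2e_i}-f,\qquad \sN_k:=\sG+T_1\sM+\dots+T_{k-1}\sM .
\]
Given $k$, let $P:=\{z\in\Z^D\,;\ z_k=0\}$. Define the \emph{trace} $u(\bx)\in\{0,1\}^P$ by $u_z:=x_k(z)$ for even $z$ and $u_z:=1-x_k(z)$ for odd $z$. For $k=D$, let $\varphi$ be the sum of $u_z$ over $z\in\{0,1\}^{D-1}\times\{0\}$. Up to a constant, $\varphi$ is the flux through $[0,2]^{D-1}\times\{1\}$.

\begin{lemma}\label{regular}
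Suppose $f\in\sM$ and $T_kf\in\sN_k$. If $k<D$, then $f\in\sN_k$. If $k=D$, then $f-\gamma\varphi\in\sN_D$ for a unique $\gamma\in\sG$.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $\sN_k$, and let $\Lambda_k$ be generated by $2e_1,\dots,2e_{k-1}$. Since $\sN_k$ is $\Lambda$-invariant, $f\equiv f\circ\sigma^{2me_k}$ for all $m\in\Z$.

Every $u\in\{0,1\}^P$ is the trace of the following configuration $E(u)\in\gF_b$. Along each column parallel to $e_k$, let the edges be alternately present and absent, in the phase prescribed by $u$. In each hyperplane parallel to $P$, use one fixed union of $b-1$ of the $2(D-1)$ periodic perfect matchings. Then $E$ commutes with $\Lambda_k$, and $E(u)$ has period $2e_k$. Put $h:=f\circ E$.

\medskip\noindent{\sc Claim 1:} {\sl $f\equiv h\circ u$.}

Let $J(\bx)$ agree with $\bx$ on the edges which meet $\{z_k\le0\}$, and with $E(u(\bx))$ on those which meet $\{z_k\ge1\}$. The two prescriptions agree on their overlap, so $J(\bx)\in\gF_b$. The map $J$ is continuous and commutes with $\Lambda_k$, so composition with $J$ preserves $\sN_k$. Let $f_\pm:=f\circ\sigma^{\pm2me_k}$, with $m$ large. Then
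\[
f\equiv f_-=f_-\circ J\equiv f_+\circ J=h\circ u.\tag*{$\Diamond$}
\]

For finitely supported $u$, define $Q(u):=\sum_{t\in\Lambda_k}\bigl(h(\sigma^tu)-h(0)\bigr)$. This is a finite sum.

\medskip\noindent{\sc Claim 2:} {\sl $Q(u)$ depends only on the number of $1$s in $u$.}

Since $P$ is connected, it suffices to show that $Q(u')=Q(u)$ when $u'$ is obtained by exchanging unequal values at adjacent sites $z,z'$. In $E(u)$, the columns through $z$ and $z'$ alternate in step with each other. The edge joining them has the same value $\omega$ at every level. Choose the level $m\in\{1,2\}$ from which the two upward edges have value $1-\omega$. Toggle the joining edge at level $m$, and all the edges of the two columns above level $m$. No degree changes, so we obtain some $\bx\in\gF_b$. It satisfies $u(\bx)=u$ and $u(\sigma^{4e_k}\bx)=u'$.

By Claim 1, the function $g:=h\circ u\circ\sigma^{4e_k}-h\circ u$ lies in $\sN_k$. For any element of $\sN_k$, the sum
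\[
\sum_{t\in\Lambda_k}\bigl(g(\sigma^t\bx)-g(\sigma^tE(u))\bigr)
\]
telescopes to zero, because $\bx$ and $E(u)$ differ only along two columns. For our $g$, this sum is $Q(u')-Q(u)$. \hfill$\Diamond$

\medskip
Expand $h(u)=\sum_Sc_S\prod_{z\in S}u_z$, a finite sum over finite sets $S\subset P$ with $c_S\in\sG$. For $S\ne\emptyset$, let $\bar c_S:=\sum_{t\in\Lambda_k}c_{S+t}$. Monomials in one $\Lambda_k$-orbit are congruent, so the $\bar c_S$ determine $h\circ u$ modulo $\sN_k$. Moreover, $Q(u)$ is the sum of $\bar c_S$ over the nonempty subsets $S$ of the support of $u$. By Claim 2 and induction on $|S|$, the value $\bar c_S$ depends only on $|S|$.

Now $\bar c_S=0$ when $S$ has large diameter. Hence $\bar c_S=0$ whenever $|S|\ge2$. Let $\gamma$ be the common value on singletons. If $k<D$, a site far out in direction $e_D$ shows that $\gamma=0$, so $f\equiv0$. If $k=D$, we get $f\equiv\gamma\varphi$. Finally, each element of $\sN_D$ takes the same value on all $\Lambda$-fixed points, whereas $\varphi$ takes the values $0$ and $1$ on $\Lambda$-fixed points of the form $E(u)$. So $\gamma$ is unique.
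\end{proof}

\begin{proof}[Proof of Theorem \ref{flows}]
{\bf(a)} The cellular chains of $\R^D$ are a free resolution of $\Z$ over $\Z[\Lambda]$. So our cochains compute the group cohomology $\sH^*(\Lambda,\sM)$. Using cubes of side $2$ instead, this is the cohomology of the Koszul complex of $T_1,\dots,T_D$.

By Lemma \ref{regular}, for $k<D$ the operator $T_k$ is injective on $\sM/\sN_k$. That is, $T_1,\dots,T_{D-1}$ is a regular sequence on $\sM/\sG$. Therefore $\sH^d(\Lambda,\sM/\sG)=0$ for $d<D-1$, and evaluation on $[0,2]^{D-1}\times\{1\}$ identifies $\sH^{D-1}(\Lambda,\sM/\sG)$ with the kernel of $T_D$ on $\sM/\sN_D$. By the lemma, this kernel is a copy of $\sG$, consisting of the classes of $\gamma\cdot\Flux$. Now use the exact sequence $\sH^d(\Lambda,\sG)\to\sH^d(\Lambda,\sM)\to\sH^d(\Lambda,\sM/\sG)$.

{\bf(b,c)} By (a) with $\sG=\Z$, there is $\lambda\in\Z$ such that $\Phi^*\Flux-\lambda\Flux$ is a constant cocycle plus a coboundary. The formula for residues follows from (a) and Theorem \ref{general}(a). Let $m_n(\bx)$ be the average of $u_z(\bx)$ over $z\in[0,2n)^{D-1}\times\{0\}$. Summing the same relation over the corresponding faces gives
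\[
m_n(\Phi(\bx))=\lambda\,m_n(\bx)+c+O(1/n),
\]
uniformly in $\bx$, for some constant $c$. The function $m_n$ takes values in $[0,1]$ and attains both endpoints. Thus $|\lambda|\le1$, and $\lambda\ne0$ if $\Phi(\gA)=\gA$.
\end{proof}

\section{The Homotopy Groups of Homshifts}\label{S:hom}

The main result of this section is Theorem \ref{model}.

Let $H$ be a finite connected undirected graph with at least one edge; loops are allowed. The \emph{homshift} $\gX$ is the set of graph homomorphisms $\Z^D\to H$. Every homomorphism from a box to $H$ is admissible, since $\Z^D$ folds onto any box containing an edge. So the cells of $\bY_0$ are just the cells of $\R^D$ together with a homomorphism from their corners to $H$.

Let $\widehat H$ be the bipartite double cover of $H$. Its vertices are the pairs $(v,\epsilon)$ with $\epsilon\in\Z/2$, and $(v,\epsilon)$ is adjacent to $(v',\epsilon+1)$ when $v$ is adjacent to $v'$. Form $\Sigma$ by attaching a disc to each $4$-cycle of $\widehat H$. The fundamental group of a component of $\Sigma$ is the \emph{even square group} of $H$ \cite{CGHO}.

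\begin{thm}\label{model}
{\bf(a)} For all $r\ge0$ and $k<D$, the maps $\rho:\bY_r\to\bY_0$ and $\rho:\Gamma_r\to\Gamma_0$ induce isomorphisms on $\pi_k$, $\sH_k$ and $\sH^k$, with any coefficient group. Thus the projective homotopy groups of $\gX$ in these degrees are those of $\bY_0$, and $\sH^k(\gX,\sG)=\sH^k(\Gamma_0,\sG)$.

{\bf(b)} On the $(D-1)$-skeleton of $\bY_0$, translation by any element of $(2\Z)^D$ is homotopic in $\bY_0$ to the inclusion.

{\bf(c)} The components of $\bY_0$ correspond to those of $\Sigma$, and the fundamental group of each is the even square group of $H$.
\end{thm}

We first treat a class of contractible targets. A \emph{model} is a finite graph $B$, with its vertices properly coloured `even' and `odd', which admits homomorphisms $\alpha_0=\mathrm{id},\alpha_1,\dots,\alpha_n:B\to B$ such that $\alpha_{j+1}(v)$ is always adjacent to $\alpha_j(v)$, and $\alpha_n(B)$ lies in a single edge. We continue this sequence forever by repeatedly exchanging the ends of that edge.

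\begin{example}\label{boxes}
Suppose a homomorphism $B\to B$ moves each vertex to a neighbour, and has its image in a subgraph which is a model. Then $B$ is a model.

(a) Every box containing an edge is a model. A side $\{0,\dots,m\}$ with $m\ge2$ is shortened by $(i,v)\mapsto(|i-1|,v)$. A cube of dimension at least two is mapped to a face by $(i,1,v)\mapsto(i,0,v)$ and $(i,0,v)\mapsto(1-i,0,v)$.

(b) Let $B^\circ$ be obtained from a box $B$ by attaching a pendant vertex $v^\circ$ to each vertex $v$. Then $B^\circ$ is a model. If $B$ is a point, this is clear. Otherwise take a homomorphism $B\to B$ which moves each vertex to a neighbour, and extend it by $v^\circ\mapsto v$.
\end{example}

For a model $B$, let $\bY_r^+(B)$ be the complex of pairs $(t,p)$ where $p:U_r(t)\to B$ is a parity-preserving homomorphism. Any homomorphism $B\to H$ induces a map $\bY^+_r(B)\to\bY_r$.

\begin{lemma}\label{acyclic}
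If $B$ is a model, then $\bY_r^+(B)$ is $(D-1)$-connected.
\end{lemma}

\begin{proof}
For a box $W\subset\Z^D$, let $Z^k_W$ be the complex with cells $(\kappa,p)$, where $\kappa$ is a cell of $\R^k\times\{0\}$ and $p:U_0(\kappa)+W\to B$ is a parity-preserving homomorphism. We show by induction that $Z_W^k$ is $(k-1)$-connected for every $W$. For $k=0$ this says that it is nonempty, which is clear. The lemma is the case $k=D$ and $W=U_r(0)$.

The part of $Z^k_W$ over the hyperplane $t_k=m$ is $V_m:=Z^{k-1}_{W+me_k}$. The part over $m<t_k<m+1$ is $E_m\times(0,1)$, where $E_m:=Z^{k-1}_{W+\{m,m+1\}e_k}$. By induction, all $V_m$ and $E_m$ are $(k-2)$-connected.

We claim that each inclusion $V_m\to Z^k_W$ is nullhomotopic. Given a cell $(\kappa,p)$ of $V_m$, let $y$ be the last layer of $p$ in direction $e_k$. Extend $p$ by the further layers $\alpha_1\circ y,\ \alpha_2\circ y,\dots$. The result is a parity-preserving homomorphism, and the construction commutes with restriction to the faces of $\kappa$. Sliding the window in direction $e_k$ therefore gives a homotopy of $V_m$. It ends in the subcomplex of patterns with values in the final edge. This subcomplex is a copy of $\R^k$, which proves the claim.

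For $k=1$, this shows that $Z^k_W$ is connected. For $k\ge2$, van Kampen's theorem shows that $\pi_1(Z^k_W)$ is generated by the images of the groups $\pi_1(V_m)$. The Mayer--Vietoris sequence shows likewise that $\sH_j(Z^k_W)$ is generated by the images of the $\sH_j(V_m)$, for $1\le j\le k-1$. All these images are trivial, and the Hurewicz theorem completes the induction.
\end{proof}

An \emph{atlas} on a regular cell complex $K$ assigns to each closed cell $e$ a model $B_e$ and a homomorphism $p_e:B_e\to H$. To each face $e'\subset e$ it assigns a parity-preserving inclusion $B_{e'}\subseteq B_e$, compatibly with composition and with the maps $p_e$. A map $K\to\bY_r$ is \emph{carried} by the atlas if it is induced by maps $g_e:e\to\bY^+_r(B_e)$ such that $g_e|_{e'}=g_{e'}$ for all faces $e'\subset e$.

\begin{lemma}\label{carrier}
If $\dim K\le D$, every atlas carries a map $K\to\bY_r$. Any two maps carried by one atlas are homotopic on the $(D-1)$-skeleton. The homotopy can be taken constant at a vertex where the two maps $g_e$ agree.
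\end{lemma}

\begin{proof}
Construct the maps $g_e$, or homotopies between them, by induction on $\dim e$. The obstructions lie in $\pi_j(\bY_r^+(B_e))$ with $j\le D-1$, and so vanish by Lemma \ref{acyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Choose a neighbour $\nu(v)$ of each vertex $v$ of $H$. The \emph{standard atlas} of $\bY_r$ assigns to the cell $(\kappa,p)$ the model $U_r(\kappa)^\circ$, mapped to $H$ by $z\mapsto p(z)$ and $z^\circ\mapsto\nu(p(z))$. It carries the identity map of $\bY_r$.

{\bf(a)} Let $s:\bY_0\to\bY_r$ be carried by the standard atlas of $\bY_0$. Then $\rho s$ is carried by that atlas, and $s\rho$ is carried by the standard atlas of $\bY_r$. By Lemma \ref{carrier}, both are homotopic to the identity on $(D-1)$-skeleta. This gives the isomorphisms for $\bY_r$. For cohomology, note that restriction to the $(D-1)$-skeleton is injective on $\sH^k$ when $k<D$.

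The group $\Z^D$ acts freely on the cells. It also acts on the atlases, by translating both the domain and the target of each pattern $U_r(t)\to U_r(\kappa)^\circ$; this preserves the parity condition. So we can make our choices on orbit representatives, and obtain an equivariant $s$ and equivariant homotopies. These descend to $\Gamma_r$ and $\Gamma_0$.

{\bf(b)} An element of $(2\Z)^D$ acts on each $\bY_0^+(B)$ by translating only the domain. So its action on $\bY_0$ is carried by the standard atlas.

{\bf(c)} Send the vertex $(z,v)$ of $\bY_0$ to $(v,\text{parity of }z)$, and send edges to edges. The boundary of a square goes to a closed walk of length four, which is nullhomotopic in $\Sigma$. So we get a map $\theta$ from the $2$-skeleton of $\bY_0$ to $\Sigma$. It is onto on components and on $\pi_1$. Indeed, a closed walk at $(v,\epsilon)$ can be written along a line in $\Z^D$, and we can return along the same line by alternating between $v$ and $\nu(v)$.

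Give $\Sigma$ the atlas which assigns to each closed cell its $1$-skeleton, with pendants attached as above. Let $j:\Sigma\to\bY_0$ be carried by it. On the $1$-skeleton of $\bY_0$, the map $j\theta$ is carried by the standard atlas, so it is homotopic to the inclusion. Hence $\theta$ is also injective on components and on $\pi_1$.
\end{proof}

\section{Persistence in Homshifts}\label{S:persist}

The main result of this section is Theorem \ref{persist}. We keep the notation of \S\ref{S:hom}.

Let $\Phi$ be a CA of radius $q$ with $\Phi(\gX)\subseteq\gX$. For $k<D$, Theorem \ref{model}(a) identifies $\sH_k(\Gamma_q,\R)$ with $\sH_k(\Gamma_0,\R)$. So $\Phi$ induces an endomorphism $\Phi_*$ of this finite-dimensional space, and $(\Phi^n)_*=\Phi_*^n$. Let $\mathcal S_k\subseteq\sH_k(\Gamma_0,\R)$ be the span of the images of maps $S^k\to\bY_0$. This subspace is $\Phi_*$-invariant. A pole is \emph{spherical} if, for all large $r$, the cycle with nonzero residue can be taken to be the image of a sphere in $\dG_r(\ba)$. A defect is \emph{finite} if $\ba$ violates adjacency on only finitely many edges.

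\begin{thm}\label{persist}
Let $\gX$ be any homshift, and let $\Phi$ be a CA with $\Phi(\gX)=\gX$.

{\bf(a)} $\Phi_*$ is an automorphism of $\sH_1(\Gamma_0,\R)$, and of $\mathcal S_k$ for $1\le k<D$.

{\bf(b)} Suppose the even square group is finite. Then $\Phi$ induces automorphisms of $\sH^k(\gX,\Q)$ for $k<D$, and isomorphisms of the rational projective homotopy groups in degrees $2\le k<D$.

{\bf(c)} Let $\sG$ be torsion-free. Then every spherical $(\sG,d)$-pole persists. This includes every $(\sG,1)$-pole, and every $(\sG,d)$-pole at a finite defect. If the even square group is finite, then every $(\sG,d)$-pole persists.
\end{thm}

\begin{example}[Hedgehogs]
Let $0<\epsilon<1/D$. Let the vertices of $H$ be a finite $\epsilon/4$-dense subset of the unit sphere $S^{D-1}$, and join two vertices when their distance is at most $\epsilon$. Multilinear interpolation on each cell, followed by normalization, defines a map $\Gamma_0\to S^{D-1}$. Pulling back the fundamental class gives an integer cocycle. Let $a_z$ be a vertex nearest to $z/|z|$, with $a_0$ arbitrary. Then $\ba$ has a finite defect of residue $1$. By Theorem \ref{persist}(c), no CA mapping $\gX$ onto itself can ever remove it.
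\end{example}

The idea of the proof is as follows. A pole is not a point of $\gX$, so surjectivity does not apply to it directly. But a sphere in $\bY_0$ can be copied periodically into an admissible configuration. That configuration has a preimage, and averaging the preimage produces a cycle. The first lemma does the copying.

Fix a vertex $y_0=(0,p_0)$ of $\bY_3$. Define the \emph{vacuum} $\bx^0\in\gX$ by $x^0_z:=p_0(0)$ for even $z$ and $x_z^0:=p_0(e_1)$ for odd $z$.

\begin{lemma}\label{bubble}
Let $1\le k<D$ and $\alpha\in\pi_k(\bY_0,\rho y_0)$. For every large multiple $L$ of $2D$, there is $\bx\in\gX$ which equals $\bx^0$ outside $[2,L-2]^k\times\Z^{D-k}$, and such that the sphere formed by $s_\bx$ and $s_{\bx^0}$ over $[0,L]^k\times\{0\}$ represents $\alpha$.
\end{lemma}

\begin{proof}
By Theorem \ref{model}(a), we can represent $\alpha$ by a map $w:\R^k\to\bY_3$ which equals $y_0$ outside $[\frac14,\frac34]^k$. Extend $w$ to $\R^D$ by ignoring the last $D-k$ coordinates, and write $w(t/L)=(g(t),p_t)$. For large $L$, we have $|g(t)-g(t')|_\infty<\frac12$ whenever $|t-t'|_\infty\le D$. For a fixed site $v$, the value $p_t(v)$ is a locally constant function of $t$ wherever it is defined.

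We approximate $g$ by a homomorphism $\psi:\Z^D\to\Z^D$. For $1\le i\le D$, let $z^{(i)}$ be the point of $(i,\dots,i)+D\Z^D$ such that $0\le z_j-z^{(i)}_j<D$ for all $j$. Define $\psi_0(z)_i:=\lfloor g_i(z^{(i)})\rfloor$. When $z$ moves along an edge, just one of the points $z^{(i)}$ moves. So $\psi_0(z)$ either stays fixed or moves along an edge. Let
\[
\psi(z):=\psi_0(z)+\epsilon(z)e_1,
\]
where $\epsilon(z)\in\{0,1\}$ is chosen so that $\psi(z)$ has the parity of $z$. Along an edge, $\epsilon$ changes exactly when $\psi_0$ does not. Thus $\psi$ is a parity-preserving homomorphism, and $|\psi(z)-g(z)|_\infty<\frac52$.

Put $x_z:=p_z(\psi(z))$. If $z$ and $z'$ are adjacent, then $\psi(z')\in U_3(g(t))$ for all $t$ between them. So $x_{z'}=p_z(\psi(z'))$, which is adjacent to $x_z$. Hence $\bx\in\gX$. For large $L$, it equals $\bx^0$ in the required region.

Let $K$ consist of two copies of $[0,L]^k\times\{0\}$, glued along their boundaries. For a closed cell $e$ of the first copy, let $B_e$ be the smallest box containing $U_2(g(t))$ for all $t\in e$. Then $B_e\subseteq U_3(g(t))$ for all $t\in e$, so the restriction of $p_t$ to $B_e$ does not depend on $t\in e$. Call it $p_e$. On the second copy, use $B_e:=U_2(0)$ and $p_0$. This defines an atlas, and it carries two maps $K\to\bY_0$:
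\begin{itemize}
\item the sphere formed by $s_\bx$ and $s_{\bx^0}$, through $t\mapsto(t,\psi|_{U_0(t)})$ on the first copy, and the same formula with $\psi(z)\in\{0,e_1\}$ on the second;
\item the map which is $\rho w(t/L)$ on the first copy and constant on the second, through $t\mapsto(g(t),\text{inclusion})$, with $g=0$ on the second copy.
\end{itemize}
These agree at the vertex $0$. Since $k\le D-1$, Lemma \ref{carrier} gives a based homotopy between them.
\end{proof}

We call this pattern an \emph{$\alpha$-bubble}. Bubbles can be placed independently in the columns $(Lm+[0,L]^k)\times\Z^{D-k}$, for $m\in\Z^k$, with vacuum elsewhere. The second lemma does the averaging. Here $\|\cdot\|$ is the $\ell^1$ norm of a cellular chain.

\begin{lemma}\label{average}
Let $F:K'\to K$ be a cellular map of finite complexes, and let $\xi$ be a $k$-cycle in $K$. Suppose there are chains $c_n$ in $K'$ with $F(c_n)=n^k\xi$, $\|c_n\|=O(n^k)$ and $\|\partial c_n\|=O(n^{k-1})$. Then the class of $\xi$ lies in $F_*\sH_k(K',\R)$.
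\end{lemma}

\begin{proof}
Any limit point of $c_n/n^k$ is a real cycle which $F$ maps to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{persist}]
{\bf(a)} Let $\bx\in\gX$ have period $L$ in the first $k$ directions. Then $s_\bx([0,L]^k)$ is a cycle in $\Gamma_0$. Choose $\bx'\in\gX$ with $\Phi(\bx')=\bx$, and apply Lemma \ref{average} to the chains $s_{\bx'}([0,nL]^k)$ in $\Gamma_q$. We find that the class of this cycle is in the image of $\Phi_*$.

Apply this to the vacuum, and to the configuration with an $\alpha$-bubble in every column. The two classes differ by the class of $\alpha$. Every component of $\bY_0$ contains a vertex $\rho y_0$, so $\mathcal S_k$ lies in the image of $\Phi_*$. The same holds for $\Phi^n$, so $\mathcal S_k\subseteq\bigcap_n\operatorname{im}\Phi_*^n$. An endomorphism of a finite-dimensional space is injective on its eventual image. Hence $\Phi_*$ is an automorphism of $\mathcal S_k$.

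The space $\sH_1(\Gamma_0,\R)$ is spanned by $\mathcal S_1$ and the vacuum loops in the $D$ coordinate directions. These loops are in the image of $\Phi_*$ by the same argument. So $\Phi_*$ is onto $\sH_1(\Gamma_0,\R)$, and therefore bijective.

\medskip
{\bf(b)} By Theorem \ref{model}, $\bY_q$ and $\bY_0$ both have one component, or both have two components which are exchanged by odd translations. Since $\Phi(\gX)=\gX$, the map $\Phi:\bY_q\to\bY_0$ is onto, so it is bijective on components. Let $\bY$ be the component of $\rho y_0$, and let $\bY'$ be the component mapped to it. Then $\pi_j(\bY')\cong\pi_j(\bY)$ for $j<D$. The universal covers $\tY'$ and $\tY$ are finite covers. So $\Phi$ has finitely many lifts $\tPhi:\tY'\to\tY$, and these differ by deck transformations. Fix a lift $\tilde s_{\bx^0}:\R^D\to\tY$ of the vacuum section.

\medskip\noindent{\sc Claim 1:} {\sl For some even $M$, the translations in $\Lambda:=(M\Z)^D$ lift to actions on $\tY'$ and $\tY$ such that $\tilde s_{\bx^0}$ and all the lifts $\tPhi$ are equivariant, and $\Lambda$ acts trivially on $\sH_j(\tY)$ for $j<D$.}

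Let $\Pi$ be the group of all lifts to $\tY$ of translations in $(2\Z)^D$, and define $\Pi'$ likewise. These are extensions of $(2\Z)^D$ by finite groups, so they have torsion-free subgroups $Z$ and $Z'$ of finite index. These subgroups project injectively, and so define lifts of $(M\Z)^D$ for all sufficiently divisible $M$. Any given subgroup of finite index contains these lifts once $M$ is divisible enough.

It remains to see that each requirement holds on a subgroup of finite index. The stabilizer of $\tilde s_{\bx^0}(\R^D)$ projects onto $(2\Z)^D$. So does the subgroup acting trivially on $\sH_j(\tY)$ for $j<D$, as we see by lifting the homotopies of Theorem \ref{model}(b). Finally, each $\tPhi$ induces a homomorphism $\Pi'\to\Pi$ over $(2\Z)^D$, and the preimage of $Z$ has finite index. \hfill$\Diamond$

\medskip
The quotients $\tY'/\Lambda$ and $\tY/\Lambda$ are finite complexes. Thus $\sH_j(\tY,\Q)$ is a finitely generated module over the Noetherian ring $\Q[\Lambda]$. For $j<D$ the action is trivial, so this space is finite-dimensional. By Serre's theorem, so is $\pi_j(\tY)\otimes\Q$ for $2\le j<D$.

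Write $\sH_j(\tPhi)$ and $\pi_j(\tPhi)$ for the relative groups of the mapping cylinder. We use the rational relative Hurewicz theorem \cite[\S\S8--9]{FHT}: for a map of simply connected spaces, the first nonzero rational relative homotopy and homology groups occur in the same degree, and the Hurewicz map identifies them.

\medskip\noindent{\sc Claim 2:} {\sl $\sH_j(\tPhi,\Q)=0$ for all $j<D$.}

Suppose not, and let $k$ be the least degree in which this group is nonzero. Then $2\le k<D$, and $k$ does not depend on the lift. Since $\pi_{k-1}(\tPhi)$ is rationally trivial, $\tPhi$ is rationally surjective on $\pi_{k-1}$. The two groups have the same finite rank, so it is also rationally injective. The exact homotopy sequence now shows that
\begin{equation}\label{onto}
\pi_k(\tY)\otimes\R\longrightarrow\sH_k(\tPhi,\R)\quad\text{is surjective.}
\end{equation}
This map factors through $\sH_k(\tY,\R)$, so $\Lambda$ acts trivially on $\sH_k(\tPhi,\R)$. The lowest nonzero homology of a quotient by a free action is the group of coinvariants, by the Cartan--Leray spectral sequence. Hence
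\begin{equation}\label{coinv}
\sH_k(\tPhi,\R)\cong\sH_k(\tPhi/\Lambda,\R).
\end{equation}

Let $\alpha_1,\dots,\alpha_m\in\pi_k(\tY)$ span $\pi_k(\tY)\otimes\R$, and let $\alpha_0:=0$. Choose bubbles for them all, of one size $L$ divisible by $M$. Let $\bx\in\gX$ contain, for every $i$ and $n$, a cubical array of $n^k$ copies of the $\alpha_i$-bubble, with vacuum elsewhere. Since $k\ge2$, the walls between the columns form a connected set. So $s_\bx$ has a lift $\tilde s_\bx$ which equals $\tilde s_{\bx^0}$ on all these walls.

Choose $\bx'\in\gX$ with $\Phi(\bx')=\bx$. Choose a lift $\tilde s_{\bx'}$, and then choose $\tPhi$ so that $\tPhi\circ\tilde s_{\bx'}=\tilde s_\bx$. In $\tY/\Lambda$, every copy of the $\alpha_i$-bubble gives the same cycle. Its class is $\tau+[\alpha_i]$, where $\tau$ is the class of $\tilde s_{\bx^0}([0,L]^k)$. Apply Lemma \ref{average} to the images of the arrays under $\tilde s_{\bx'}$. It shows that each $\tau+[\alpha_i]$ comes from $\sH_k(\tY'/\Lambda,\R)$. Subtracting the case $i=0$, so does each $[\alpha_i]$. Thus every $[\alpha_i]$ vanishes in $\sH_k(\tPhi/\Lambda,\R)$. By \eqref{onto} and \eqref{coinv}, this gives $\sH_k(\tPhi,\R)=0$, a contradiction. \hfill$\Diamond$

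\medskip
By Claim 2, $\tPhi$ is rationally surjective on $\pi_j$ and $\sH_j$ for $j<D$. On $\pi_j$ it is therefore rationally bijective, by comparing ranks. A finite covering is surjective on rational homology. So $\Phi:\sH_j(\bY_q,\Q)\to\sH_j(\bY_0,\Q)$ is surjective, and hence bijective, for $j<D$. Its relative homology thus vanishes below degree $D$. By the Cartan--Leray spectral sequence, the same is true of $\Phi:\Gamma_q\to\Gamma_0$. So $\Phi_*$ is surjective, and hence bijective, on $\sH_j(\Gamma_0,\Q)$ for $j<D$. Now dualize.

\medskip
{\bf(c)} Let $V_r(\ba)\subseteq\sH_d(\Gamma_0,\R)$ be the span of the classes $s_\ba\zeta$, where $\zeta$ ranges over the $d$-cycles in $\dG_r(\ba)$. These subspaces decrease with $r$, and
\[
\Phi_*^nV_{r+nq}(\ba)\subseteq V_r(\Phi^n(\ba)).
\]
Since $\sG$ is torsion-free, a cycle with nonzero residue has infinite order in $\sH_d(\Gamma_r,\Z)$. By Theorem \ref{model}(a), it gives a nonzero element of $V_r(\ba)$. If the cycle is spherical, or the even square group is finite, then (a) or (b) shows that no power of $\Phi_*$ kills this element.

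So for each $n$, all the spaces $V_r(\Phi^n(\ba))$ are nonzero. They have finite dimension, so their intersection is nonzero. Some integer cocycle on $\Gamma_0$ does not vanish on this intersection, and it detects a $(\Z,d)$-pole of $\Phi^n(\ba)$. Embedding $\Z$ in $\sG$ gives a $(\sG,d)$-pole.

Finally, every $1$-cycle is a sum of loops, so every $1$-pole is spherical. Poles at finite defects are spherical by Lemma \ref{finite}.
\end{proof}

\section{Poles Which Do Not Persist}\label{S:counter}

One might hope that $\Phi(\gA)=\gA$ implies persistence in any sufficiently mixing subshift. This is false, even in the plane. Recall that a subshift is \emph{strongly irreducible} if any two admissible patterns further apart than a fixed distance occur together. Every factor of a full shift has this property.

\begin{thm}\label{counter}
Let $D=2$. In each of the following cases there are a subshift $\gA$, a CA $\Phi$ with $\Phi(\gA)=\gA$, and a configuration $\ba$ with the stated properties.

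{\bf(a)} $\gA$ is a strongly irreducible SFT, $\ba$ has a $(\Z/2,1)$-pole, and $\Phi(\ba)\in\gA$.

{\bf(b)} $\gA$ is a strongly irreducible sofic shift, $\ba$ has a $(\Z,1)$-pole, and $\Phi(\ba)\in\gA$.

{\bf(c)} $\gA$ is a mixing SFT, $\ba$ has a $(\Z,1)$-pole, and $\Phi(\ba)$ has no $(\sG,1)$-pole for any abelian group $\sG$.
\end{thm}

\begin{proof}
{\bf(a,b)} Let $\sG$ be $\Z/2$ or $\Z$. For $y\in\{0,1\}^{\Z^2}$, let
\[
\nabla y(z):=\bigl(y(z+e_1)-y(z),\ y(z+e_2)-y(z)\bigr)\in\sG^2,
\]
and let $\gA$ be the image of $\nabla$. If $\sG=\Z/2$, then $\gA$ is the SFT of edge labellings with even sum around every square. In both cases the edge labels define a $1$-cocycle.

Define $\Phi(\bx):=\nabla w$, where $w(z)=1$ if the horizontal label $x_1(z)$ is nonzero, and $w(z)=0$ otherwise. Then $\Phi$ maps the whole full shift into $\gA$. Also $\Phi(\gA)=\gA$, because the equations $y(z+e_1)+y(z)\equiv w(z)\pmod 2$ can be solved for any $w$.

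Let $\ba$ vanish except on the edges from $(i,0)$ to $(i,1)$. Label these by $1$ for $i\ge0$. For $i<0$, label them by $0$ in case (a) and by $-1$ in case (b). Boxes far from the origin are admissible, and a large loop has residue $1$ in case (a) and $\pm2$ in case (b).

\medskip
{\bf(c)} Consider pairs $(h,y)$, where $y\in\{0,1\}^\Z$, and $h:\Z^2\to\Z$ has horizontal increments in $\{-1,0,1\}$ and vertical increments in $\{1,2\}$. At each site $z$, display the two increments of $h$ and the \emph{labels} $y(h(z)),\dots,y(h(z)+3)$. Let $\gA$ be the set of resulting configurations.

The sites which display a given $y(m)$ form a connected set. Indeed, they form an interval in each column, and this interval contains a site of height $m-2$ or $m-1$, whose horizontal neighbours also display $y(m)$. So $\gA$ is defined by local rules: the increments sum to zero around each square, and neighbours agree on their shared labels.

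To prove mixing, let $\delta(v):=|v_1|+\max(v_2,2v_2)$. A function on a finite set extends to a permitted $h$ if $h(z')-h(z)\le\delta(z'-z)$ on that set; use the extension $z'\mapsto\min_z(h(z)+\delta(z'-z))$. Note that $\delta(v)+\delta(-v)\ge|v|_1$. So for two admissible $n\times n$ patterns at a large displacement $v$, the feasible height offsets fill an interval of length at least $|v|_1-O(n)$. All but $O(n)$ of these offsets make the two patterns display disjoint parts of $y$. Thus $\gA$ is mixing.

Let $\Phi$ keep $h$, and replace $y(m)$ by $y(m)+y(m+1)$ modulo $2$. This rule uses only the symbols at $z$ and $z+e_2$, and it maps $\gA$ onto $\gA$. Define a cocycle $C$ on the edge from $z$ to $z'$, where $h(z)\le h(z')$, as the sum of $y(m)y(m+1)$ over $h(z)\le m<h(z')$.

Let $\ba$ have $h(z)=z_2$, with labels $y^-$ in the columns $z_1<0$ and $y^+$ in the other columns, where
\[
y^-=\dots0101\,\underline1\,0101\dots,\qquad y^+=\dots0101\,\underline0\,0101\dots
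\]
and the underlined entry has index $0$. The word $11$ occurs once in $y^-$ and never in $y^+$. So a large loop has $C$-residue $\pm1$.

In $\Phi(\ba)$, the labels on each side are all $1$ except for a single $0$, at index $-1$ on the left and index $0$ on the right. Sum any abelian cocycle around a large rectangle. The top and bottom sides cancel, since both lie in the same shift-fixed configuration. The left and right sides cancel, since they read translates of one sequence which agrees with that configuration at both ends. A box is inadmissible exactly when it contains one of the finitely many conflicting pairs of neighbours in columns $-1$ and $0$. So by Lemma \ref{finite}, every cycle in $\dG_r(\Phi(\ba))$ has residue zero when $r$ is large.
\end{proof}

\subsection*{Conclusion:}

Surjectivity of a cellular automaton protects every pole in dimers and ice, and large classes of poles in homshifts, but not every pole in a mixing SFT. We leave the following questions open.

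1. Does Theorem \ref{persist}(b) hold, at least for cohomology, when the even square group is infinite? The case of Theorem \ref{persist}(c) that we have not settled is that of non-spherical poles of degree $d\ge2$ in such homshifts. It can occur only when $D\ge3$ and the defect is infinite.

2. In Theorem \ref{counter}(c), the pole disappears but a defect remains. Can a CA which maps a mixing SFT onto itself erase a $\Z$-valued pole completely?

3. Dominoes have essential defects with no residue \cite[\S2.2]{Piv}. Do these also persist under every surjective CA?

\begin{thebibliography}{BKLW01}\small

\bibitem[AP98]{AP} J. E. Anderson and I. F. Putnam. Topological invariants for substitution tilings and their associated $C^*$-algebras. \emph{Ergodic Theory Dynam. Systems} 18 (1998).

\bibitem[BKLW01]{BKLW} H. Barcelo, X. Kramer, R. Laubenbacher and C. Weaver. Foundations of a connectivity theory for simplicial complexes. \emph{Adv. in Appl. Math.} 26 (2001).

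\bibitem[CGHO25]{CGHO} N. Chandgotia, S. Gangloff, B. Hellouin de Menibus and P. Oprocha. On the cohomology of homshifts. arXiv:2510.11969.

\bibitem[CT26]{CT} N. Chandgotia and A. Thorat. Finitely dependent processes on subshifts. arXiv:2605.02226.

\bibitem[Ein01]{Ein} M. Einsiedler. Fundamental cocycles of tiling spaces. \emph{Ergodic Theory Dynam. Systems} 21 (2001).

\bibitem[FHT01]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas. \emph{Rational Homotopy Theory}. Springer, 2001.

\bibitem[GP95]{GP} W. Geller and J. Propp. The projective fundamental group of a $\Z^2$-shift. \emph{Ergodic Theory Dynam. Systems} 15 (1995).

\bibitem[KP06]{KP} J. Kellendonk and I. F. Putnam. The Ruelle--Sullivan map for actions of $\R^n$. \emph{Math. Ann.} 334 (2006).

\bibitem[PS24]{PS} L. Paviet Salomon. Ph.D. thesis, 2024, Theorem 3.76 (as cited in \cite{CGHO}).

\bibitem[Piv07]{Piv} M. Pivato. Algebraic invariants for crystallographic defects in cellular automata. \emph{Ergodic Theory Dynam. Systems} 27 (2007), 199--240. arXiv:math/0507167.

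\bibitem[Sch98]{Sch} K. Schmidt. Tilings, fundamental cocycles and fundamental groups of symbolic $\Z^d$-actions. \emph{Ergodic Theory Dynam. Systems} 18 (1998).

\bibitem[Wan26]{Wang} R. Wang. Continuous graph homomorphisms of higher dimensional abelian group actions. arXiv:2609.39824.

\end{thebibliography}

\end{document}
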